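\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{On the correspondence between regular and non-regular means:\\ several variables and fixed matrix order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gibilisco, Hansen and Isola found a bijection between the regular and the non-regular symmetric Kubo-Ando means. We extend it to operator means of any number of variables, with no symmetry assumption. For every number of variables and every matrix size, we also determine how much monotonicity and how much concavity the bijection and its inverse preserve. As an application we obtain the Cartwright-Field inequality for the Karcher mean, with the scalar constants.

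\smallskip
\noindent 2020 {\sl Mathematics Subject Classification.} Primary 47A64, 47A63; Secondary 26A48, 15A45.

\noindent {\sl Key words and phrases.} Operator monotone functions, multivariable matrix means, matrix monotonicity of fixed order, Karcher mean.
\end{abstract}

\section{Introduction}

In \cite{Petz} Petz classified the quantum Fisher informations by the set $\F_{op}$ of positive operator monotone functions on $(0,\infty)$ with $f(1)=1$ and $f(x)=xf(1/x)$. The same set labels the symmetric means of Kubo and Ando \cite{KA}. A function in $\F_{op}$ is called regular when $f(0)>0$. The regular functions give the metrics that extend to pure states \cite{PS}. They also give the metric adjusted skew informations \cite{Hansen}, of which the Wigner-Yanase information is the oldest example.

A skew information is a difference of two quantum variances \cite{GII}, and the second variance is built from the function
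\begin{equation}\label{old}
\tilde f(x)=\frac{x+1}{2}-\frac{f(0)}{2}\,\frac{(x-1)^2}{f(x)}.
\end{equation}
Gibilisco, Hansen and Isola \cite{GHI} proved that $f\to\tilde f$ maps the regular part of $\F_{op}$ bijectively onto the non-regular part. The uses of this theorem are surveyed in \cite{Survey}.

As a statement about means, the theorem has three hypotheses: the mean is symmetric, it has two variables, and it is monotone on matrices of every size. The first can be dropped by using known facts on divided differences of operator monotone functions, for which see \cite{BU}. The goal of this paper is to remove the other two as well.

In Section \ref{tilde} we show that every non-regular operator mean $G$ of $d$ variables, for instance the Karcher mean, has the form
\[
G(A)=\tilde F(A)=\frac1w\Big[\sum_{i=1}^d w_iA_i-\Delta(A)^*F(A)^{-1}\Delta(A)\Big],\qquad A=(A_1,\dots,A_d).
\]
Here $\Delta(A)$ is a column of combinations of the differences $A_i-A_j$, the map $F$ is a regular mean with values in block matrices of size at most $d-1$, and the constants are determined by $F$. The map $F\to\tilde F$ is a bijection between regular and non-regular means (Theorem \ref{main}). For symmetric means of two variables it is the map (\ref{old}). For $d\ge3$ the block values cannot be avoided.

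The proof keeps track of the size of the matrices. It gives
\[
\begin{array}{ll}
F\ (n+1)\text{-monotone}\ \Rightarrow\ \tilde F\ n\text{-monotone},\qquad&
\tilde F\ (n+1)\text{-monotone}\ \Rightarrow\ F\ n\text{-monotone},\\[2pt]
F\ n\text{-concave}\ \Rightarrow\ \tilde F\ n\text{-concave},&
\tilde F\ (n+1)\text{-concave}\ \Rightarrow\ F\ n\text{-concave}.
\end{array}
\]
In Section \ref{fixed} we show that all four implications are optimal, for every $d$ and $n$. In particular, the theorem of \cite{GHI} is false in both directions for $n$-monotone functions, whatever the value of $n$. For two variables we find the bijection that replaces it at each finite order (Theorem \ref{two}).

The closest earlier work is the following. Operator monotone maps of several variables have been represented as Schur complements of linear pencils on an auxiliary Hilbert space \cite{Palfia1,Palfia2}, and multivariable means have been represented by noncommutative integrals \cite{NC}. We use neither representation. In one variable, the passage from $\tilde f$ to $f$ is akin to a step of the Schur-Nevanlinna algorithm. Related transformations are known to lead from order $n+1$ to order $n$ \cite{Nayak,HT}, and for $d=2$ the two implications on the right above are of this type. Kubo-Ando means of finite order are studied in \cite{FM}. Our treatment of two variables relies on Hein\"avaara's criterion \cite{Hei}.

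\section{Matrix means of several variables}

Fix $d\ge2$ and let $\D_n$ denote the strictly positive $n\times n$ complex matrices. For $d$-tuples of matrices, the expressions $A+B$, $A\oplus B$, $CAC^*$ and $A\le B$ are understood componentwise. We write $e_1,\dots,e_d$ for the standard basis of $\C^d$ and $\one=(1,\dots,1)$. If $x\in\R^d$ and $B$ is a single matrix, then $xB=(x_1B,\dots,x_dB)$. An operator on one factor of a tensor product is identified with its tensor product with the identity.

\begin{definition}
Let $V\neq0$ be a finite-dimensional Hilbert space. A $V$-valued homogeneous map is a sequence of continuous maps $F$ from $\D_n^d$ to the self-adjoint operators on $V\otimes\C^n$, $n\ge1$, such that
\begin{enumerate}[(i)]
\item $F(A\oplus B)=F(A)\oplus F(B)$,
\item $F(CAC^*)=CF(A)C^*$ for every invertible $n\times n$ matrix $C$.
\end{enumerate}
It is positive if its values are strictly positive. It is $n$-monotone (resp.\ $n$-concave) if it is increasing (resp.\ concave) on $\D_n^d$. It is a $V$-valued mean if it is positive, $n$-monotone for all $n$, and ${\rm Tr}\,F(\one)=\dim V$. When $V=\C$ we speak of scalar maps and scalar means.
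\end{definition}

Properties (i) and (ii) give $F(tA)=tF(A)$ for $t>0$, and $F(xB)=F(x)\otimes B$ for $x\in(0,\infty)^d$ and $B\in\D_n$. Examples of scalar means are the weighted arithmetic and harmonic means, the Ando-Li-Mathias mean \cite{ALM} and the weighted Karcher means \cite{LL}.

For $d=2$, a scalar homogeneous map is determined by $f(x)=F(1,x)$, namely
\[
F(A,B)=m_f(A,B)=A^{1/2}f(A^{-1/2}BA^{-1/2})A^{1/2}.
\]
Exchanging the variables replaces $f$ by $f^\top(x)=xf(1/x)$. Thus $m_f$ is $n$-monotone exactly when $f$ and $f^\top$ are monotone on $n\times n$ matrices, cf.\ \cite{FM}. The scalar means of two variables are therefore the Kubo-Ando means.

\section{Regular and non-regular means}

\begin{definition}
A scalar homogeneous map $G$ is non-regular if $\lim_{\e\downarrow0}G(e_i+\e\one)=0$ for every $i$. The set of non-regular scalar means is denoted by $\M_d^{\rm nr}$.
\end{definition}

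From now on $V$ is a non-zero subspace of $\one^\perp\subset\C^d$, and $P:\C^d\to V$ is the orthogonal projection. For a tuple $A$ we put
\[
\hat A=\sum_{i=1}^d e_i\otimes A_i:\ \C^n\to\C^d\otimes\C^n,\qquad \Delta(A)=P\hat A .
\]
If $V=\one^\perp$, then $\Delta(A)$ is the column of deviations of the $A_i$ from their arithmetic mean. A positive $V$-valued homogeneous map $F$ defines the scalar homogeneous map
\[
R_F(A)=\Delta(A)^*F(A)^{-1}\Delta(A).
\]

\begin{definition}
A positive $V$-valued homogeneous map $F$ is regular if the limits $w_i=\lim_{\e\downarrow0}R_F(e_i+\e\one)$ exist, are finite, and are not all zero. In this case we set
\[
\tilde F(A)=\frac1w\Big[\sum_{i=1}^d w_iA_i-R_F(A)\Big],\qquad w=\sum_{i=1}^d w_i .
\]
The set of regular $V$-valued means, with $V$ ranging over the non-zero subspaces of $\one^\perp$, is denoted by $\M_d^{\rm r}$.
\end{definition}

By construction $\tilde F$ is a non-regular scalar homogeneous map with $\tilde F(\one)=1$. It does not change when $F$ is multiplied by a positive constant.

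\begin{remark}
If $F$ is a mean, then $R_F(e_i+\e\one)=\langle Pe_i,F(e_i+\e\one)^{-1}Pe_i\rangle$ increases as $\e\downarrow0$. Regularity then says that each $Pe_i$ lies in the range of $F(e_i):=\lim_{\e\downarrow 0}F(e_i+\e\one)$. Outside the symmetric two-variable case, the words regular and non-regular describe two opposite boundary behaviours and are no longer negations of each other.
\end{remark}

For $d=2$ the space $V$ is one-dimensional, so $F=m_f$. A mean $m_f$ is regular when $a=f(0)$ and $b=f^\top(0)$ are both positive, where values at $0$ are limits. Then $\tilde F=m_{\tilde f}$ with
\begin{equation}\label{tildef}
\tilde f(x)=\frac{1}{a+b}\Big[ax+b-ab\,\frac{(x-1)^2}{f(x)}\Big].
\end{equation}
This operation commutes with $f\to f^\top$, and it reduces to (\ref{old}) when $f=f^\top$.

\section{Some preliminary notions}

The first lemma is standard.

\begin{lemma}\label{frac}
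A positive homogeneous map $F$ is $n$-concave if and only if $(A,v)\to\langle v,F(A)^{-1}v\rangle$ is convex on $\D_n^d\times(V\otimes\C^n)$.
\end{lemma}

\begin{proof}
For $T>0$ one has $\langle v,T^{-1}v\rangle=\max_u\,(2\,{\rm Re}\langle u,v\rangle-\langle u,Tu\rangle)$. With $T=F(A)$ this gives necessity, since a maximum of convex functions is convex. With $T=F(A)^{-1}$ it gives sufficiency, since a partial maximum of a jointly concave function is concave.
\end{proof}

The next lemma is a rank one version of the usual argument that derives concavity from monotonicity \cite{Fast}.

\begin{lemma}\label{super}
If a homogeneous map $F$ is $(n+1)$-monotone, then
\[
F(A+x\zeta\zeta^*)\ge F(A)+F(x)\otimes\zeta\zeta^*,\qquad A\in\D_n^d,\quad x\in(0,\infty)^d,\quad\zeta\in\C^n .
\]
\end{lemma}

\begin{proof}
Let $C=\left(\begin{smallmatrix}I&\zeta\\0&1\end{smallmatrix}\right)$ and $Y=C(A\oplus x)C^*$. The upper left corner of $Y$ is $B=A+x\zeta\zeta^*$, and that of $F(Y)$ is $F(A)+F(x)\otimes\zeta\zeta^*$. Given $\e>0$, we have $Y\le(1+\e)B\oplus\lambda\one$ for large $\lambda$. Apply $F$, compare the upper left corners and let $\e\to0$.
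\end{proof}

Much more than the following lemma is known \cite{Palfia2,PTD}. We include a short proof, which follows the idea of \cite{PTD} of restricting to lines.

\begin{lemma}\label{smooth}
A scalar mean $G$ is of class $C^\infty$ on each $\D_n^d$.
\end{lemma}

\begin{proof}
Let $H\ge0$ be a tuple with $A-H\in\D_n^d$, let $\xi\in\C^n$, and put $u(t)=\langle\xi,G(A+tH)\xi\rangle$. Let $T$ be self-adjoint with spectrum in $(-1,1)$. Diagonalizing $T$ gives
\[
u(T)=(\xi\otimes I)^*\,G(A\otimes I+H\otimes T)\,(\xi\otimes I).
\]
Hence $u$ is operator monotone on $(-1,1)$. By L\"owner's theorem \cite[Section V.4]{Bhatia},
\[
u(t)=u(0)+\int_{-1}^1\frac{t}{1-\lambda t}\,d\nu(\lambda)
\]
for a finite positive measure $\nu$. Since $u(-1/2)\ge0$, the mass of $\nu$ is at most $3u(0)$. Thus $|u^{(j)}(0)|\le3\,j!\,u(0)$.

After rescaling $H$, this shows that the directional derivatives $\partial_H^jG$ are locally bounded for every $H\ge0$ and every $j$. These $H$ form a set with non-empty interior, so the operators $\partial_H^j$ span all partial derivatives of order $j$. Therefore all distributional derivatives of $G$ are locally bounded, and $G$ is smooth.
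\end{proof}

The rest of this section is used only in Section \ref{fixed}. We write $[x_0,\dots,x_k]_u$ for the divided differences of $u$. Consider the following conditions on functions $f,h:(0,\infty)\to\R$. Each is required for all distinct nodes and all real polynomials $q$ of the indicated degree.
\begin{align*}
(L_k)\qquad&(-1)^{k-1}[x_0,\dots,x_k]_{fq^2}\ge0,&&2\deg q\le k-1,\\
(S_k)\qquad&(-1)^{k}[x_0,\dots,x_k]_{hq^2}\ge0,&&2\deg q\le k.
\end{align*}
For smooth functions, the mean value theorem allows one to replace the divided differences by $k$-th derivatives.

\begin{theorem}[Hein\"avaara \cite{Hei}]
A function on $(0,\infty)$ is $n$-monotone if and only if it satisfies $(L_{2n-1})$. It is $n$-concave if and only if it satisfies $(L_{2n})$.
\end{theorem}

\begin{lemma}\label{dd}
Let $k\ge1$.
\begin{enumerate}[(a)]
\item A function $f>0$ satisfies $(L_k)$ if and only if $1/f$ satisfies $(S_k)$.
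\item If $h$ has a finite non-negative limit at infinity, then $(S_k)$ implies $(S_{k-1})$. The same holds for functions on $(0,\infty)\setminus\{1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On the real functions on $\{x_0<\dots<x_k\}$ consider the bilinear form $\beta(u,v)=(-1)^k[x_0,\dots,x_k]_{uv/f}$. It is diagonal, and its $i$-th coefficient has sign $(-1)^i$. The spaces
\[
U=\{q:2\deg q\le k\},\qquad U'=\{fq:2\deg q\le k-1\}
\]
have dimensions equal to the number of positive and of negative coefficients, respectively. They are $\beta$-orthogonal, because the divided difference annihilates polynomials of degree less than $k$.

Suppose that $\beta\ge0$ on $U$ and that $\beta(u',u')>0$ for some $u'\in U'$. Then $u'\notin U$, and $\beta\ge0$ on $U+\R u'$. This space has too large a dimension, so $\beta\le0$ on $U'$. The converse is symmetric.

(b) Let $u=hq^2$ with $2\deg q\le k-1$. For large $y$, condition $(S_k)$ at the nodes $x_0,\dots,x_{k-1},y$ gives
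\[
(-1)^{k-1}[x_0,\dots,x_{k-1}]_u\ge(-1)^{k-1}[x_1,\dots,x_{k-1},y]_u .
\]
As $y\to\infty$, the last divided difference tends to $h(\infty)\lim q(y)^2/y^{k-1}$. This limit is non-negative, and it is zero when $k$ is even.
\end{proof}

\begin{lemma}\label{persp}
For smooth $f$, the map $m_f$ is $n$-concave if and only if $f$ is $n$-concave.
\end{lemma}

\begin{proof}
Necessity follows from $m_f(I,B)=f(B)$. For sufficiency, by (ii) it is enough to study the coefficient of $t^2$ in $m_f(I+tH,X+tH')$ with $X={\rm diag}(x_1,\dots,x_n)$. Put $Z=H'-HX$.

If $f(x)=(z-x)^{-1}$, then $m_f(A,B)=A(zA-B)^{-1}A$, and the coefficient is $f(X)Z^*f(X)Zf(X)$. Its $(i,j)$ entry is
\[
\sum_{l=1}^n[x_i,x_l,x_j]_f\,\overline{Z_{li}}\,Z_{lj}.
\]
This formula extends to polynomials by Cauchy's integral, and to smooth $f$ by approximation. If $f$ is $n$-concave, each matrix $([x_i,x_l,x_j]_f)_{i,j=1}^n$ is negative semidefinite by Kraus' theorem \cite{Kraus}. Hence so is the coefficient.
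\end{proof}

\section{The correspondence $F\to\tilde F$ and its properties}\label{tilde}

We begin with the statements for a fixed matrix size.

\begin{theorem}\label{orders}
Let $F$ be a regular positive $V$-valued homogeneous map and let $n\ge1$.
\begin{enumerate}[(a)]
\item If $F$ is $(n+1)$-monotone, then $\tilde F$ is $n$-monotone.
\item If $F$ is $n$-concave, then $\tilde F$ is $n$-concave.
\item If $\tilde F$ is $(n+1)$-monotone, then $F$ is $n$-monotone.
\item If $\tilde F$ is $(n+1)$-concave, then $F$ is $n$-concave.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Recall that, for $T>0$, the matrix $\left(\begin{smallmatrix}T&S\\S^*&R\end{smallmatrix}\right)$ is positive semidefinite exactly when $R\ge S^*T^{-1}S$. Let $B=A+x\zeta\zeta^*$. Lemma \ref{super} and the linearity of $\Delta$ give
\[
\begin{pmatrix}F(B)&\Delta(B)\\ \Delta(B)^*&R_F(A)+R_F(x)\zeta\zeta^*\end{pmatrix}
\ge
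\begin{pmatrix}F(A)&\Delta(A)\\ \Delta(A)^*&R_F(A)\end{pmatrix}
+\begin{pmatrix}F(x)&\Delta(x)\\ \Delta(x)^*&R_F(x)\end{pmatrix}\otimes\zeta\zeta^*\ge0 .
\]
Hence $R_F(B)\le R_F(A)+R_F(x)\zeta\zeta^*$. Taking $x=e_i+\e\one$ and letting $\e\to0$, we obtain
\[
R_F(A+e_i\zeta\zeta^*)\le R_F(A)+w_i\zeta\zeta^* .
\]
This says that $\tilde F(A+e_i\zeta\zeta^*)\ge\tilde F(A)$. Every non-negative tuple is a sum of tuples of the form $e_i\zeta\zeta^*$, so (a) follows.

(b) By Lemma \ref{frac} with $v=\Delta(A)\xi$, the function $A\to\langle\xi,R_F(A)\xi\rangle$ is convex for every $\xi$.

(c), (d) We recover $F$ from $\tilde F$ by evaluating on block matrices, a device familiar from noncommutative function theory \cite{KVV}. For $X\in\D_n^d$, $v=\sum e_i\otimes v_i\in\C^d\otimes\C^n$ and $a\in(0,\infty)^d$, let
\[
Y(X,v,a)=\left(\begin{pmatrix}X_i&v_i\\v_i^*&a_i\end{pmatrix}\right)_{i=1}^d .
\]
This tuple lies in $\D_{n+1}^d$ when $v$ is small. For a scalar homogeneous map $G$, let $\Phi_G(X,v,a)$ be the last diagonal entry of $G(Y(X,v,a))$.

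Since $P\one=0$, the last column of $\Delta(Y(X,tv,\one))$ is $tPv\oplus0$. Moreover $F(Y(X,tv,\one))$ tends to $F(X)\oplus F(\one)$ as $t\to0$. Therefore
\begin{equation}\label{inv}
\lim_{t\to0}\frac{1-\Phi_{\tilde F}(X,tv,\one)}{t^2}=\frac1w\,\langle Pv,F(X)^{-1}Pv\rangle .
\end{equation}
If $\tilde F$ is $(n+1)$-monotone, the left side decreases in $X$, which gives (c). If $\tilde F$ is $(n+1)$-concave, the left side is jointly convex in $(X,v)$, and Lemma \ref{frac} gives (d).
\end{proof}

A permutation $\sigma$ of $\{1,\dots,d\}$ acts on tuples, and it acts unitarily on $\C^d$. A scalar mean is called symmetric if it is invariant under all permutations. A $V$-valued map is called symmetric if $V=\one^\perp$ and $F(\sigma A)=\sigma F(A)\sigma^*$ for all $\sigma$.

\begin{theorem}\label{main}
For every $d\ge2$, the map $F\to\tilde F$ is a bijection from $\M_d^{\rm r}$ onto $\M_d^{\rm nr}$. Its inverse is determined by (\ref{inv}). Moreover, $F$ is symmetric if and only if $\tilde F$ is symmetric.
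\end{theorem}

\begin{proof}
Let $F\in\M_d^{\rm r}$. By Theorem \ref{orders}(a), $\tilde F$ is $n$-monotone for all $n$. It is positive, since $A\ge\e\one I$ implies $\tilde F(A)\ge\e I$. Thus $\tilde F\in\M_d^{\rm nr}$.

By (\ref{inv}), $\tilde F$ determines $V$ and $wF$. The condition ${\rm Tr}\,F(\one)=\dim V$ then determines $F$. Hence the map is injective.

To prove surjectivity, take $G\in\M_d^{\rm nr}$ and write $\Phi=\Phi_G$. This function is smooth by Lemma \ref{smooth}. Properties (i) and (ii) give
\begin{equation}\label{cov}
\Phi(X,0,a)=G(a),\qquad\Phi(CXC^*,Cv,a)=\Phi(X,v,a).
\end{equation}
In particular $\Phi$ does not change when $v$ is multiplied by a complex number of modulus one. So its Taylor expansion in $v$ has no linear term, and the quadratic term is a Hermitian form. Thus there are self-adjoint operators $K(X)$ on $\C^d\otimes\C^n$, smooth in $X$, such that
\begin{equation}\label{taylor}
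\Phi(X,v,a)=G(a)-\langle v,K(X)v\rangle+o(|v|^2)\qquad\text{as }(v,a)\to(0,\one).
\end{equation}

We first show that $K$ determines $G$. For $\xi\in\C^n$ and $C_t=\left(\begin{smallmatrix}I&0\\t\xi^*&1\end{smallmatrix}\right)$ we have
\[
C_t(X\oplus\one)C_t^*=Y(X,t\hat X\xi,a),\qquad a_i=1+t^2\langle\xi,X_i\xi\rangle .
\]
By (i) and (ii), the value of $\Phi$ at this point is $1+t^2\langle\xi,G(X)\xi\rangle$. Comparing the terms in $t^2$ with (\ref{taylor}), we find
\begin{equation}\label{rep}
G(X)=\sum_{i=1}^dp_iX_i-\hat X^*K(X)\hat X,\qquad p_i=\partial_iG(\one).
\end{equation}
Homogeneity gives $\sum p_i=1$.

Next we list the properties of $K$. From (\ref{cov}) we get
\[
C^*K(CXC^*)C=K(X).
\]
Taking $C=I\oplus(-I)$ shows that $K(X\oplus X')$ is block diagonal. Up to a permutation of the basis, $Y(X\oplus X',v\oplus0,\one)$ equals $X'\oplus Y(X,v,\one)$. So the first block is $K(X)$, and likewise the second is $K(X')$. In particular $K(\one B)=K(\one)\otimes B^{-1}$ for $B\in\D_n$.

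Since $G$ is monotone, $\Phi$ increases in $X$, and so $K$ decreases. Then $K(X)\ge K(2X)=K(X)/2$, which shows that $K\ge0$. We also obtain
\begin{equation}\label{sandwich}
K(\one)\otimes B'^{-1}\le K(X)\le K(\one)\otimes B^{-1}\qquad\text{if }0<B\le X_i\le B'\text{ for all }i .
\end{equation}
Hence every $K(X)$ has range $V\otimes\C^n$, where $V$ is the range of $K(\one)$.

Formula (\ref{rep}) at $X=\one$ gives $\langle\one,K(\one)\one\rangle=0$, so $V\subset\one^\perp$. If $V$ were zero, we would have $G(X)=\sum p_iX_i$, which is impossible for a non-regular mean.

Let $F_0(X)$ be the inverse of the restriction of $K(X)$ to $V\otimes\C^n$. By the properties of $K$, this is a positive $V$-valued homogeneous map, and it is $n$-monotone for all $n$. Formula (\ref{rep}) reads $G(X)=\sum p_iX_i-R_{F_0}(X)$. Since $G$ is non-regular, $R_{F_0}(e_i+\e\one)\to p_i$. Thus $F_0$ is regular, with $w_i=p_i$ and $\tilde F_0=G$. A positive multiple of $F_0$ is the required element of $\M_d^{\rm r}$.

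Finally, if $F$ is symmetric, then $R_F$ is invariant under permutations, and so is $\tilde F$. If $G$ is symmetric, then $K(\sigma X)=\sigma K(X)\sigma^*$. In this case $V$ is a non-zero invariant subspace of the irreducible representation $\one^\perp$. Hence $V=\one^\perp$ and $F_0$ is symmetric.
\end{proof}

The theorem of \cite{GHI} is the symmetric part of the case $d=2$.

\section{The correspondence at a fixed order}\label{fixed}

\begin{definition}
For $k\ge1$, $\F_k$ is the class of functions $f:(0,\infty)\to(0,\infty)$ such that $f(1)=1$ and both $f$ and $f^\top$ satisfy $(L_k)$. The subclass $\F_k^{\rm r}$ is defined by $f(0)>0$ and $f^\top(0)>0$. The subclass $\F_k^{\rm nr}$ is defined by $f(0)=f^\top(0)=0$.
\end{definition}

The index $2n-1$ stands for $n$-monotonicity and the index $2n$ for $n$-concavity. A positive concave function on $(0,\infty)$ is increasing. So for every $f\in\F_k$ both $f$ and $f^\top$ are increasing, and this forces $f$ to be continuous. Lemma \ref{dd} gives the inclusions $\F_1\supset\F_2\supset\cdots$, cf.\ \cite{AKS}. The intersection consists of the normalized positive operator monotone functions.

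\begin{definition}
$\N_k$ is the class of functions $g:(0,\infty)\to\R$, differentiable at $1$, such that $g(1)=1$, $g(0)=g^\top(0)=0$, and
\begin{equation}\label{pinned}
(-1)^{k+1}[1,1,x_0,\dots,x_k]_{uq^2}\ge0
\end{equation}
for $u=g$ and $u=g^\top$, all distinct nodes $x_i\ne1$, and all real $q$ with $2\deg q\le k$.
\end{definition}

For example, when $k=2n$, condition (\ref{pinned}) is the criterion for $(n+1)$-concavity with two of the nodes fixed at $1$.

\begin{theorem}\label{two}
Let $k,l\ge1$.
\begin{enumerate}[(a)]
\item The map $f\to\tilde f$ of (\ref{tildef}) is a bijection from $\F_k^{\rm r}$ onto $\N_k$.
\item It sends $\F_k^{\rm r}$ into $\F_l^{\rm nr}$ if and only if $l\le2\lfloor k/2\rfloor$.
\item The image of $\F_l^{\rm r}$ contains $\F_k^{\rm nr}$ if and only if $l\le k-2$.
\end{enumerate}
Whenever an inclusion in (b) or (c) fails, it fails for a symmetric $C^\infty$ function.
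\end{theorem}

\begin{proof}
{\sl Proof of (a).} For $g$ differentiable at $1$ with $g(1)=1$, define $h_g(x)$ for $x\ne1$ by
\[
g(x)=1+g'(1)(x-1)-(x-1)^2h_g(x).
\]
Then $h_{g^\top}(x)=h_g(1/x)/x$. If $2\deg q\le k$, the product of $q^2$ and an affine function has degree less than $k+2$. Therefore
\[
[1,1,x_0,\dots,x_k]_{gq^2}=-[x_0,\dots,x_k]_{h_gq^2}.
\]
So (\ref{pinned}) says that $h_g$ and $h_{g^\top}$ satisfy $(S_k)$ away from $1$.

If $f\in\F_k^{\rm r}$, then $h_{\tilde f}$ is a positive multiple of $1/f$. Thus $\tilde f$ determines $f$, and $\tilde f\in\N_k$ by Lemma \ref{dd}(a).

Conversely, let $g\in\N_k$, and put $h=h_g$ and $p=g'(1)$. The boundary conditions give $h(0)=1-p$ and $xh(x)\to p$ as $x\to\infty$. In particular $h_g$ and $h_{g^\top}$ vanish at infinity. By Lemma \ref{dd}(b) they satisfy $(S_1)$ and $(S_0)$. This means that $h\ge0$, that $h$ decreases, and that $xh(x)$ increases.

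It follows that $h$ extends to a continuous function on $(0,\infty)$, which is either strictly positive or identically zero. The second case is excluded because $(1-p)+p=1$. So $h>0$ and $0<p<1$. By continuity and Lemma \ref{dd}(a), the function $f=h(1)/h$ belongs to $\F_k$. It has $a=h(1)/(1-p)$ and $b=h(1)/p$, and (\ref{tildef}) gives $\tilde f=g$.

\smallskip
{\sl Sufficiency in (b) and (c).} Let $f\in\F_{2n}^{\rm r}$ and $\deg q\le n-1$. Lemma \ref{dd}(a) gives
\[
[x_0,\dots,x_{2n}]_{\tilde fq^2}=-\frac{ab}{a+b}\,[x_0,\dots,x_{2n}]_{((x-1)q)^2/f}\le0 .
\]
Also $\tilde f>0$ on $(0,1]$, because $f\ge a$. Both arguments apply to $f^\top$ too, so $\tilde f\in\F_{2n}^{\rm nr}$. Since the classes decrease, this proves sufficiency in (b).

A function $g\in\F_{l+2}^{\rm nr}$ is $2$-monotone and hence of class $C^1$. Letting two nodes in $(L_{l+2})$ tend to $1$ shows that $g\in\N_l$. Together with (a), this proves sufficiency in (c).

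\smallskip
{\sl Necessity.} We perturb one fixed operator monotone function. Write $u^\flat(x)=u(1/x)/x$ and $D_ku=u^{(k)}/k!$. Put
\[
h_0(x)=\int_{1/2}^2\frac{d\mu(s)}{x+s},
\]
where $\mu$ is the multiple of $s^{-1/2}ds$ for which $h_0(1)=1$. Then $h_0^\flat=h_0$, and so $h_0(0)$ is the mass of $\mu$. Let $c=1/(2h_0(0))$.

Suppose that $\psi\in C_c^\infty(0,\infty)$ satisfies $\psi^\flat=\psi$, $\psi(1)=0$ and $h:=h_0+\psi>0$. Then $f=1/h$ is smooth and symmetric, with $f(1)=1$ and $f(0)=2c$. Moreover
\[
\tilde f=g_0-c(x-1)^2\psi,\qquad g_0=\frac{x+1}2-c(x-1)^2h_0={\rm const}-c\int\frac{(1+s)^2}{x+s}\,d\mu(s).
\]
Division of $q^2$ by $x+s$ gives
\begin{align}
(-1)^kD_k(h_0q^2)(x)&=\int\frac{q(-s)^2}{(x+s)^{k+1}}\,d\mu(s),&&2\deg q\le k,\label{B}\\
(-1)^{k-1}D_k(g_0q^2)(x)&=c\int\frac{(1+s)^2q(-s)^2}{(x+s)^{k+1}}\,d\mu(s),&&2\deg q\le k-1.\label{B2}
\end{align}
These forms are positive definite in $q$, locally uniformly in $x$. Hence $(S_k)$ for $h_0$ and $(L_k)$ for $g_0$ survive all $C^k$-small perturbations supported in a fixed compact set. So does the positivity of $h_0$ and $g_0$. In the three examples below, $\eta>0$ is a small parameter.

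\smallskip
{\sl First example: $\tilde f\in\F_k^{\rm nr}$ and $f\notin\F_{k-1}$, where $k\ge2$.} Choose an even non-zero $\rho\in C_c^\infty(\R)$ with $\rho(0)=0$, and let
\[
\psi(x)=\eta^{k-3/2}x^{-1/2}\rho(\eta^{-1}\log x).
\]
On the support of $\psi$ we have $x-1=O(\eta)$ and $\psi^{(j)}=O(\eta^{k-3/2-j})$. Thus $h>0$, and $(x-1)^2\psi$ is $O(\eta^{1/2})$ in $C^k$. Hence $\tilde f\in\F_k^{\rm nr}$. On the other hand,
\[
\psi^{(k-1)}(e^{\eta t})=\eta^{-1/2}\big(\rho^{(k-1)}(t)+O(\eta)\big),
\]
and $\rho^{(k-1)}$ takes both signs. So $h$ violates $(S_{k-1})$ with $q=1$. Since $\tilde f$ determines $f$, this proves necessity in (c). The case $k=1$ follows from the case $k=2$.

\smallskip
For the other two examples, fix an odd $m$ and a number $\tau>0$. Let $0\le\chi\le1$ be smooth, supported in $[-1,1]$ and equal to $1$ near $0$. Put $\chi_\eta(x)=\chi((x-7)/\eta)$. Let $\theta$ solve $D_m\theta=\tau\chi_\eta$ with zero initial data at $7$, and set
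\[
\phi(x)=\chi(x-7)\theta(x),\qquad\psi=\phi+\phi^\flat .
\]
Then $\psi$ is supported in $[\frac18,\frac16]\cup[6,8]$ and is $O(\eta)$ in $C^{m-1}$. Uniformly in $x$,
\begin{equation}\label{spike}
D_m\psi(x)=\tau\chi_\eta(x)-\tau x^{-2m-1}\chi_\eta(1/x)+O(\eta).
\end{equation}

{\sl Second example: $f\in\F_{2n}^{\rm r}$ and $\tilde f\notin\F_{2n+1}$.} Take $m=2n+1$ and fix $\tau$ with $36c\tau>D_mg_0(7)$. For small $\eta$, the function $h$ satisfies $(S_{2n})$, while
\[
D_m\tilde f(7)=D_mg_0(7)-36c\tau+O(\eta)<0 .
\]

{\sl Third example: $f\in\F_{2n-1}^{\rm r}$ and $\tilde f\notin\F_{2n-1}$.} Take $m=2n-1$. For $\deg q\le n-1$, let $Q_x(q)$ be the form (\ref{B}) with $k=m$. Let $\lambda>0$ be the minimum of $Q_7(q)$ subject to $q(7)=1$, attained at $q_0$. Take $\tau=\lambda/2$.

Then $\tau q(7)^2\le\frac12Q_7(q)$ for all $q$, and $\chi_\eta$ is supported in $|x-7|\le\eta$. So (\ref{spike}) gives, on the support of $\psi$,
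\[
-D_m(hq^2)(x)\ge Q_x(q)-\tau\chi_\eta(x)q(x)^2-O(\eta)\|q\|^2\ge\tfrac12Q_x(q)-O(\eta)\|q\|^2 .
\]
Hence $h$ satisfies $(S_m)$ for small $\eta$, and $f\in\F_{2n-1}^{\rm r}$. Since $(1+s)^2\le9$ on the support of $\mu$, formula (\ref{B2}) gives
\[
D_m(\tilde fq_0^2)(7)\le9c\lambda-36c\tau+O(\eta)=-9c\lambda+O(\eta)<0 .
\]
So $\tilde f$ violates $(L_m)$. The last two examples prove necessity in (b).
\end{proof}

We now transfer the examples to $d$ variables.

\begin{theorem}\label{optimal}
All four implications of Theorem \ref{orders} are optimal. More precisely, for every $d\ge2$ and $n\ge1$, each of the following occurs for some smooth symmetric regular positive homogeneous map $F$.
\begin{enumerate}[(a)]
\item $F$ is $n$-monotone, and $\tilde F$ is not $n$-monotone.
\item $F$ is $n$-concave, and $\tilde F$ is not $(n+1)$-concave.
\item $\tilde F$ is $n$-monotone and $n$-concave, and $F$ is neither.
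\end{enumerate}
\end{theorem}

\begin{proof}
Let $f$ be one of the symmetric functions just constructed. Take $V=\one^\perp$ and define $F$ by
\[
\langle v,F(A)^{-1}v\rangle=\sum_{i<j}\langle v_i-v_j,\,m_f(A_i,A_j)^{-1}(v_i-v_j)\rangle,\qquad v\in V\otimes\C^n .
\]
This is a smooth symmetric positive homogeneous map. One finds $w_i=(d-1)/f(0)$ and
\[
\tilde F(A)=\binom d2^{-1}\sum_{i<j}m_{\tilde f}(A_i,A_j).
\]
We claim that $F$ has the same orders of monotonicity and concavity as $m_f$, and $\tilde F$ the same as $m_{\tilde f}$. In one direction this follows from the two formulas and Lemma \ref{frac}.

For the other direction, evaluate at $(B,B',\dots,B')$ with $v=Pe_1\otimes\xi$. The right sides become
\[
(d-1)\langle\xi,m_f(B,B')^{-1}\xi\rangle\qquad\text{and}\qquad\tfrac2d\,m_{\tilde f}(B,B')+\big(1-\tfrac2d\big)B' .
\]
The first expression, with Lemma \ref{frac}, transfers both properties from $F$ to $m_f$. The second transfers concavity, and monotonicity in $B$, from $\tilde F$ to $m_{\tilde f}$. Monotonicity in $B'$ follows by symmetry.

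By Lemma \ref{persp}, the third example now gives (a), the second gives (b), and the first with $k=2n$ gives (c).
\end{proof}

\begin{remark}
Theorem \ref{two} also identifies the image at each order and settles the implications that mix monotonicity with concavity. We do not claim these two refinements for $d\ge3$.
\end{remark}

\section{Some applications}

\subsection{The harmonic mean}

Let $V=\one^\perp$, $T={\rm diag}(A_1,\dots,A_d)$ and $F(A)=PTP^*$. This is a symmetric $V$-valued mean. The Schur complement of $T$ with respect to $\C^d=\C\one\oplus V$ is the inverse of the corresponding corner of $T^{-1}$. This gives
\[
\frac1d\Big[\sum_iA_i-R_F(A)\Big]=d\Big(\sum_iA_i^{-1}\Big)^{-1}.
\]
Hence $w_i=1$, and $\tilde F$ is the harmonic mean.

For $d=2$, $F$ is the arithmetic mean. For $d\ge3$, the operator $F(e_1)$ has rank one on a space of dimension $d-1\ge2$. So $F$ is not of the form $I_V\otimes m$ with $m$ a scalar mean. By the injectivity in Theorem \ref{main}, the harmonic mean cannot be reached from a scalar regular mean. This is why block values are needed.

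\subsection{The Cartwright-Field inequality for geometric means}

Let $p_1,\dots,p_d>0$ have sum one. Cartwright and Field \cite{CF} proved that, for numbers $x_i\in[b,b']$ with $b>0$, the difference $\sum p_ix_i-\prod x_i^{p_i}$ lies between $1/(2b')$ and $1/(2b)$ times the variance of the $x_i$. Versions for two operators appear in \cite{MF}. The correspondence gives the inequality for any number of non-commuting matrices, and the bounds $b,b'$ may be matrices as well.

\begin{proposition}
Let $G$ be a scalar mean with $G(x)=\prod x_i^{p_i}$ on $(0,\infty)^d$. Suppose that $G$ is symmetric or commutes with entrywise complex conjugation. If $0<B\le A_i\le B'$ for all $i$, and $S=\sum p_iA_i$, then
\[
\frac12\sum_ip_i(A_i-S)B'^{-1}(A_i-S)\ \le\ S-G(A)\ \le\ \frac12\sum_ip_i(A_i-S)B^{-1}(A_i-S).
\]
Both constants $\frac12$ are optimal. In particular, this holds for the weighted Karcher means and for the Ando-Li-Mathias mean.
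\end{proposition}

\begin{proof}
The mean $G$ is non-regular, so (\ref{rep}) and (\ref{sandwich}) apply. Under either hypothesis the matrix $K(\one)$ is real. In the symmetric case it is a multiple of the projection onto $\one^\perp$. In the other case $\Phi_G(\one,\bar v,\one)=\Phi_G(\one,v,\one)$.

Since $K(x)\one=0$ for $x\in(0,\infty)^d$, formula (\ref{rep}) shows that $-2K(\one)$ is the Hessian of $\prod x_i^{p_i}$ at $\one$. Thus $K(\one)=\frac12({\rm diag}(p)-pp^*)$, and
\[
\hat A^*\big(K(\one)\otimes B^{-1}\big)\hat A=\frac12\sum_ip_i(A_i-S)B^{-1}(A_i-S).
\]
The same holds with $B'$ in place of $B$. Inserting (\ref{sandwich}) in (\ref{rep}) gives both inequalities. Optimality is seen on scalar tuples tending to $\one$, with $B=\min x_i$ and $B'=\max x_i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS} Ameur, Y., Kaijser, S. and Silvestrov, S., Interpolation classes and matrix monotone functions, {\em J. Operator Theory} 57: 409--427, 2007.

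\bibitem{ALM} Ando, T., Li, C.-K. and Mathias, R., Geometric means, {\em Linear Algebra Appl.} 385: 305--334, 2004.

\bibitem{Bhatia} Bhatia, R., {\em Matrix Analysis}, Springer, New York, 1997.

\bibitem{BU} Brown, L. G. and Uchiyama, M., Some results on strongly operator convex functions and operator monotone functions, arXiv:1712.07205, 2017.

\bibitem{CF} Cartwright, D. I. and Field, M. J., A refinement of the arithmetic mean-geometric mean inequality, {\em Proc. Amer. Math. Soc.} 71: 36--38, 1978.

\bibitem{FM} Franco, J. and Merino, A., Kubo-Ando means of finite order over real division algebras, arXiv:2605.27707, 2026.

\bibitem{Survey} Gibilisco, P., The $f\leftrightarrow\tilde f$ correspondence and its applications in quantum information geometry, {\em Entropy} 26: 286, 2024.

\bibitem{GHI} Gibilisco, P., Hansen, F. and Isola, T., On a correspondence between regular and non-regular operator monotone functions, {\em Linear Algebra Appl.} 430: 2225--2232, 2009; arXiv:0808.0468.

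\bibitem{GII} Gibilisco, P., Imparato, D. and Isola, T., Uncertainty principle and quantum Fisher information II, {\em J. Math. Phys.} 48: 072109, 2007.

\bibitem{Hansen} Hansen, F., Metric adjusted skew information, {\em Proc. Natl. Acad. Sci. USA} 105: 9909--9916, 2008.

\bibitem{Fast} Hansen, F., The fast track to L\"owner's theorem, arXiv:1112.0098, 2011.

\bibitem{HT} Hansen, F. and Tomiyama, J., Differential analysis of matrix convex functions, {\em Linear Algebra Appl.} 420: 102--116, 2007.

\bibitem{Hei} Hein\"avaara, O., Characterizing matrix monotonicity of fixed order on general sets, arXiv:1906.06155, 2019.

\bibitem{KVV} Kaliuzhnyi-Verbovetskyi, D. S. and Vinnikov, V., {\em Foundations of Free Noncommutative Function Theory}, American Mathematical Society, Providence, 2014.

\bibitem{Kraus} Kraus, F., \"Uber konvexe Matrixfunktionen, {\em Math. Z.} 41: 18--42, 1936.

\bibitem{KA} Kubo, F. and Ando, T., Means of positive linear operators, {\em Math. Ann.} 246: 205--224, 1980.

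\bibitem{LL} Lawson, J. and Lim, Y., Monotonic properties of the least squares mean, {\em Math. Ann.} 351: 267--279, 2011.

\bibitem{MF} Minculete, N. and Furuichi, S., Several applications of Cartwright-Field's inequality, arXiv:1103.3533, 2011.

\bibitem{Nayak} Nayak, S., Monotone matrix functions of successive orders, {\em Proc. Amer. Math. Soc.} 132: 33--35, 2004.

\bibitem{NC} {\em NC integral representation for multivariate operator means}, preprint, arXiv:2612.43660.

\bibitem{Palfia1} P\'alfia, M., L\"owner's theorem in several variables, arXiv:1405.5076, 2014.

\bibitem{Palfia2} P\'alfia, M., Analytic lifts of operator concave functions, arXiv:2009.12515, 2020.

\bibitem{PTD} Pascoe, J. E. and Tully-Doyle, R., The royal road to automatic noncommutative real analyticity, monotonicity, and convexity, {\em Adv. Math.} 407: 108548, 2022.

\bibitem{Petz} Petz, D., Monotone metrics on matrix spaces, {\em Linear Algebra Appl.} 244: 81--96, 1996.

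\bibitem{PS} Petz, D. and Sud\'ar, C., Geometries of quantum states, {\em J. Math. Phys.} 37: 2662--2673, 1996.

\end{thebibliography}
\end{document}
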